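\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Long knots in codimension two and higher]{The spectral sequence for long knots in codimension two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
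Lambrechts, Turchin and Voli\'c computed the rational cohomology of the space of long knots in $\BR^d$, $d\geq4$, by showing that the spectral sequences of Vassiliev and Sinha collapse. We examine the two hypotheses of their theorem. Over any coefficient ring, we show that collapse of Sinha's spectral sequence in dimension $d$ implies collapse in dimension $d+2$, even equivariantly. The integral version of the theorem is thereby reduced to $d=4$ and $d=5$.

Our main result is that the rational computation does not extend to $d=3$, even as a lower bound. Every class of degree $j\geq2$ and complexity at most $j+2$ in the abutment of Sinha's spectral sequence vanishes on the space of classical long knots, and a nonzero such class exists. The proofs regard the knots in $\BR^d$ as the fixed points of a circle acting on the knots in $\BR^{d+2}$.
\end{abstract}

\maketitle

\section{Introduction}

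Let $K_d$, $d\geq3$, be the space of \emph{long knots} in $\BR^d$, that is, of smooth embeddings of the line which agree with the first coordinate axis away from a compact set. Two spectral sequences are used to study its cohomology. Vassiliev's \cite{V} comes from a resolution of the set of singular maps, and Sinha's \cite{S1,S2} from a cosimplicial model provided by embedding calculus. Turchin \cite{T1} identified the $E_1$ page of the first with the $E_2$ page of the second. Lambrechts, Turchin and Voli\'c \cite{LTV} proved that, for $d\geq4$ and with rational coefficients, both collapse at these pages. They asked whether the hypothesis on the coefficients, or the one on $d$, can be removed.

We begin with the coefficients. Boavida de Brito and Horel \cite{BH} showed that over $\BZ_p$ a differential in Sinha's spectral sequence vanishes unless its length is congruent to $1$ modulo $(d-1)(p-1)$. Marino and Salvatore \cite{MS} found by computer a nonzero higher differential for $d=3$ over $\BF_2$, and Moriya \cite{Mo2} deduced that Vassiliev's spectral sequence does not collapse in that case either. For $d\geq4$, Vassiliev's conjecture that collapse holds with all coefficients is open in each dimension. Our first result relates the different dimensions.

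\begin{thm}\label{T:collapse}
Let $d\geq3$ and let $R$ be a commutative ring. Suppose that Sinha's spectral sequence for $H^*(K_d;R)$ collapses at the $E_2$ page. Then so does the one for $H^*(K_{d+2};R)$, and so does its Borel equivariant version for the circle which rotates the last two coordinates. If $R=\BF_2$, the same is true for $K_{d+1}$ and the reflection in the last coordinate.
\end{thm}

For $d\geq4$ and field coefficients, the two spectral sequences converge to the same finite dimensional groups, so one collapses exactly when the other does. We therefore have the following.

\begin{cor}\label{C:reduction}
Over any ring, Sinha's spectral sequence collapses for all $d\geq4$ if and only if it does for $d=4$ and $d=5$. Over a field the same holds for Vassiliev's spectral sequence. Over $\BF_2$ the case $d=4$ implies all the others.
\end{cor}

We now turn to the dimension, and take rational coefficients. Write $\calH^*(d)$ for the abutment of Sinha's spectral sequence. It is filtered by \emph{complexity}, which in degree zero is the order of a finite type invariant, and there is a natural map
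$$
\ev^*\colon\calH^*(d)\longrightarrow H^*(K_d;\BQ).
$$
For $d\geq4$ this is an isomorphism, which is why the collapse computes the cohomology of $K_d$. The collapse has been extended to $d=3$ by Songhafouo Tsopm\'en\'e \cite{ST} and Moriya \cite{Mo1,Mo2}, so $\calH^*(3)$ is known just as well. It has countable dimension, so $\ev^*$ cannot be onto for $d=3$. The best remaining form of the theorem of \cite{LTV} would be that $\ev^*$ is injective.

This is true in degree zero, by the work of Kontsevich and Voli\'c \cite{K,Vo}. Particular cocycles of degree one are known to be nontrivial; see \cite{T3} and the recent papers \cite{Mor,Z}. The general question is recorded as open in the introduction of \cite{Mo2}. We answer it in the negative.

\begin{thm}\label{T:main}
Let $j\geq2$. Every class in $\calH^j(3)$ of complexity at most $j+2$ is sent to zero in $H^j(K_3;\BQ)$. For $j=4$ there is a nonzero class of this kind.
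\end{thm}

\begin{cor}\label{C:kernel}
The kernel of $\ev^*\colon\calH^j(3)\to H^j(K_3;\BQ)$ is infinite dimensional for every $j\geq4$. Thus, for $d\geq 3$, the map $\ev^*$ is injective if and only if $d\geq4$.
\end{cor}

Here is an outline of the proofs. The circle $\BT$ acts on $\BR^{d+2}$ with fixed set $\BR^d$. Restriction to fixed points embeds the equivariant $E_2$ page in dimension $d+2$ into the $E_2$ page in dimension $d$ with a variable $u$ adjoined, and Theorem~\ref{T:collapse} follows. It also follows that each class of complexity $k$ on $K_3$ is the coefficient of $u^k$ in the restriction of an equivariant class on $K_5$. Complexity is thus measured by divisibility by $u$.

Hatcher and Budney \cite{H,B1,B2,B3} have shown that the homology of $K_3$ is generated by a short list of geometric operations. These operations extend equivariantly to $K_5$, where they satisfy new relations, because a rotation becomes rationally trivial and a satellite pattern can be untangled. Each such relation produces a factor of $u$. An induction on the JSJ decomposition of the knot exterior then gives the vanishing statement. The nonzero class comes from a known class in Kontsevich's graph complex.

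Restriction to fixed points is a classical tool, and Moseley \cite{Mos} used it in a similar way to describe the Varchenko--Gelfand filtration for arrangements. We use two computer calculations from the literature, stated as Theorems~\ref{T:known}(d) and~\ref{T:graphs}.

Three things are not proved here. We do not decide the integral conjecture for $d=4$ or $d=5$. We do not decide whether $\ev^*$ is injective for $d=3$ in degrees $1$, $2$ and $3$. Finally, Theorem~\ref{T:main} concerns the classes given by embedding calculus, and we do not compare these with the classes that Vassiliev defines by linking numbers; see \cite{Mo2} for that problem.

\subsection{Organization of the paper}
Section~\ref{S:model} recalls Sinha's model and the facts we need about its $E_2$ page. In Section~\ref{S:equivariant} we study the equivariant spectral sequence and prove Theorem~\ref{T:collapse}. In Section~\ref{S:valuation} we define a valuation on the homology of $K_3$ and estimate it in low degrees. Section~\ref{S:operations} describes the operations which generate this homology and their extensions to $K_5$. The proof of Theorem~\ref{T:main} is assembled in Section~\ref{S:proof}.

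\section{Sinha's cosimplicial model and its $E_2$ page}\label{S:model}

In this section we fix notation and collect known results.

\subsection{The cosimplicial model}
Put $I=[-1,1]$. Without changing the weak homotopy type of $K_d$, we require knots to be standard outside $I$ and to send $(-1,1)$ into $(-1,1)\times\BR^{d-1}$.

Let $\calS_d^\bullet$ be the cosimplicial space of \cite{S1} for the ambient manifold $I\times\BR^{d-1}$. The space $\calS_d^n$ is a completion of the space of $n$ distinct points carrying unit vectors, in which points may collide and the direction from any point to any other is remembered. It is homotopy equivalent to the product of the configuration space of $n$ points in $\BR^d$ with $(S^{d-1})^n$. The cofaces double a point along its vector, and the codegeneracies delete a point. Evaluating a knot and its unit tangent vector at $n$ points gives compatible maps
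$$
\ev\colon\Delta^n\times K_d\longrightarrow\calS_d^n.
$$
All of this commutes with the action of $O(d-1)$ and with the inclusions $\BR^d\subset\BR^{d+1}$.

For $1\leq a<b\leq n$, let $\pi_{ab}\colon\calS_d^n\to S^{d-1}$ be the direction from the $a$th point to the $b$th, and let $\pi_{aa}$ be the $a$th vector. Let $g_{ab}$ be the pullback along $\pi_{ab}$ of a generator of $H^{d-1}(S^{d-1})$. Over any ring, $H^*(\calS_d^n)$ is free on the monomials
\begin{equation}\label{E:basis}
g_{a_1b_1}\cdots g_{a_rb_r}\,g_{c_1c_1}\cdots g_{c_sc_s},\qquad a_i<b_i,\quad b_1<\dots<b_r,\quad c_1<\dots<c_s.
\end{equation}
The number $r+s$ is the \emph{complexity} of the monomial.

Let $\calH^*(d)$ be the cohomology of the total complex $\bigoplus_nC^{*+n}(\calS_d^n)$. The maps $\ev$ induce a ring homomorphism $\ev^*\colon\calH^*(d)\to H^*(K_d)$. The increasing filtration by $n$ gives Sinha's spectral sequence $E_r(d)$, which is multiplicative. The filtration is exhaustive and bounded below, so the spectral sequence converges to $\calH^*(d)$.

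We write $E_2^{k,j}(d)$ for the part of complexity $k$ in the column $n=2k-j$. Its total degree is $k(d-3)+j$. A class in $\calH^j(3)$ has \emph{complexity at most $k$} if it lies in filtration $2k-j$. Only columns with $n\equiv j \pmod 2$ contribute to $\calH^j(3)$.

\subsection{The rational $E_2$ page}
A \emph{hairy graph} is a connected graph with at least one univalent vertex whose other vertices, called internal, have valence at least three. An edge ending at a univalent vertex is a \emph{hair}. Hairy graphs, suitably oriented, span a complex whose differential splits internal vertices.

\begin{thm}\label{T:known}
With rational coefficients the following hold.
\begin{itemize}
\item[(a)] For $d\geq4$ the map $\ev^*$ is an isomorphism \cite{S1}.
\item[(b)] For $d\geq3$ the spectral sequence collapses at $E_2$ \cite{LTV,ST,Mo1}; for the passage from knots modulo immersions to $K_d$ see \cite[Section 1]{Mo2}.
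\item[(c)] Apart from $E_2^{0,0}=\BQ$, the group $E_2^{k,j}(d)$ is zero unless $0\leq j\leq k-2$ \cite{T1}.
\item[(d)] For odd $d$, we have $E_2^{4,2}(d)=0$ \cite{T1}; see also \cite[Section 1]{MS}.
\item[(e)] The algebra $E_2(d)$ is free graded commutative, with one generator of complexity $2$. In complexity at least $3$, its indecomposables are dual to the homology of the hairy graph complex. A graph with $v$ internal vertices and $e$ edges, of which $s$ are hairs, has $k=e-v$ and $j=2e-3v-s$ \cite{T2,AT}.
\end{itemize}
\end{thm}

For odd $d$, the corresponding complex of graphs without hairs is Kontsevich's odd graph complex, in which a graph is oriented by ordering its vertices and directing its edges. Its homology in low loop order was computed by Bar-Natan and McKay \cite{BM}; see also the tables in \cite{KWZ,BW}.

\begin{thm}\label{T:graphs}
The odd graph complex has a nonzero rational homology class with $7$ vertices and $12$ edges. It also has nonzero trivalent classes of loop orders $3$, $4$ and $5$.
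\end{thm}

\begin{lemma}\label{L:classes}
For odd $d$, each of the groups $E_2^{6,4}$, $E_2^{3,1}$, $E_2^{4,1}$ and $E_2^{5,1}$ contains an indecomposable element.
\end{lemma}

\begin{proof}
We recall why attaching a hair is injective on homology; compare \cite{TW}. Let $h$ attach one hair to a graph, summed over all vertices. This is a chain map, since the terms in which the hair lands in the middle of an edge cancel in pairs.

In the other direction, suppose that a graph has a single hair, at a vertex where $m$ other half-edges meet. Let $r$ delete the hair and multiply by $m-2$, the result being zero if $m=2$. When a vertex is split, the numbers $m-2$ of the two new vertices add up to that of the old one. So $r$ is a chain map as well. In loop order $g$ we have $rh=2(g-1)\,\id$, and $h$ is therefore injective on homology for $g\geq2$.

The first class of Theorem~\ref{T:graphs} gives a hairy class with $(v,e,s)=(7,13,1)$, hence with $(k,j)=(6,4)$. A trivalent class of loop order $g$ gives $(k,j)=(g,1)$. Now apply Theorem~\ref{T:known}(e).
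\end{proof}

\section{Fixed points and collapse of the spectral sequence}\label{S:equivariant}

In this section we prove Theorem~\ref{T:collapse} and draw a consequence for $K_3$ and $K_5$. We treat two cases together. Either $G=\BT$, $e=2$ and $R$ is arbitrary, or $G=\BZ/2$, $e=1$ and $R=\BF_2$. The group $G$ acts on $\BR^{d+e}=\BR^d\oplus\BR^e$ through the second summand, and $H^*(BG)=R[u]$, where $u$ is the Euler class of $\BR^e$.

Applying the Borel construction to $\calS^\bullet_{d+e}$ gives a spectral sequence $E_r^G(d+e)$, whose abutment $\calH^*_G(d+e)$ maps to $H^*_G(K_{d+e})$. There are maps of spectral sequences
\begin{equation}\label{E:maps}
E_r(d+e)\longleftarrow E^G_r(d+e)\longrightarrow E_r(d)\otimes R[u].
\end{equation}
The left one forgets the action, and the right one is restriction to $BG\times\calS_d^\bullet$.

\begin{prop}\label{P:E2}
For $r=2$, the left map in \eqref{E:maps} is surjective. The right map is injective, with image $\bigoplus_{k,j}\bigoplus_{i\geq k}u^iE_2^{k,j}(d)$.
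\end{prop}

\begin{proof}
Based at the fixed point $(1,0,\dots,0)$, the sphere $S^{d+e-1}$ is the one-point compactification of the representation $\BR^{d-1}\oplus\BR^e$. Its equivariant Thom class lifts a generator of $H^{d+e-1}(S^{d+e-1})$, and restricts on $S^{d-1}$ to $u$ times a generator. Pulling it back along $\pi_{ab}$, we get a lift $\tilde g_{ab}\in H^*_G(\calS^n_{d+e})$ of $g_{ab}$ whose restriction to $BG\times\calS_d^n$ is $ug_{ab}$.

By the Leray--Hirsch theorem, the monomials \eqref{E:basis} in the $\tilde g_{ab}$ form a basis of $H^*_G(\calS^n_{d+e})$ over $R[u]$. A monomial of complexity $k$ restricts to $u^k$ times the basis element with the same name in $H^*(\calS_d^n)$. So restriction is injective, and it identifies the complex $E_1^G(d+e)$ with
$$
\bigoplus_k\bigoplus_{i\geq k}u^i\,H^{k(d-1)}(\calS_d^\bullet)\ \subset\ E_1(d)\otimes R[u].
$$
Each summand is a subcomplex, so this is a direct summand of $E_1(d)\otimes R[u]$ as a complex. The forgetful map is reduction modulo $u$, which is the projection onto the summands with $i=k$. Passing to cohomology proves both claims.
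\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:collapse}]
Suppose that $E_r(d)$ collapses at $E_2$. If the right map in \eqref{E:maps} is injective on the $r$th page, $r\geq2$, then the $r$th differential of $E^G(d+e)$ vanishes and the map is injective on the next page. By Proposition~\ref{P:E2} and induction, $E^G_r(d+e)$ collapses at $E_2$. Every element of $E_2(d+e)$ is then the image of a permanent cycle, so $E_r(d+e)$ collapses at $E_2$ too.
\end{proof}

\emph{From now on all coefficients are rational}, $G=\BT$, and we compare $d=3$ with $d=5$.

\begin{prop}\label{P:lift}
\begin{itemize}
\item[(i)] The map $H^*_\BT(K_5)\to H^*(K_5)$ is surjective. Hence $H^*_\BT(K_5)$ is a free $\BQ[u]$-module whose reduction modulo $u$ is $H^*(K_5)$.
\item[(ii)] Let $x\in\calH^j(3)$ have complexity at most $k$. Then there is a class in $H_\BT^{2k+j}(K_5)$ whose restriction to $H^*(K_3)[u]$ has $\ev^*x$ as its coefficient of $u^k$.
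\end{itemize}
\end{prop}

\begin{proof}
All three spectral sequences in \eqref{E:maps} collapse, by Theorems~\ref{T:known}(b) and~\ref{T:collapse}. So $\calH^*_\BT(5)\to\calH^*(5)$ is surjective on associated graded groups, and hence surjective. Part (i) follows from Theorem~\ref{T:known}(a) and the Leray--Hirsch theorem.

For (ii) it suffices to find $\xi\in\calH_\BT^{2k+j}(5)$ whose restriction to $\calH^*(3)[u]$ has $x$ as its coefficient of $u^k$. We use induction on $k$; if $k<0$ then $x=0$. Let $\bar x\in E_2^{k,j}(3)$ be the leading term of $x$. By Proposition~\ref{P:E2}, the element $u^k\bar x$ comes from $E_2^\BT(5)$. By the collapse, it is represented by a class $\xi_0\in\calH^{2k+j}_\BT(5)$ of filtration $2k-j$. The coefficient $x_0$ of $u^k$ in the restriction of $\xi_0$ has complexity at most $k$ and leading term $\bar x$. So $x-x_0$ has complexity at most $k-1$, and by induction it is obtained from some $\xi_1$. Take $\xi=\xi_0+u\xi_1$.
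\end{proof}

\section{A valuation on the homology of the space of classical knots}\label{S:valuation}

In this section we restate the notion of complexity in terms of $K_5$ alone. This makes it easy to follow through geometric constructions.

By a \emph{pair} $Y=(Y_5,Y_3)$ we mean a $\BT$-space $Y_5$ together with a map from a space $Y_3$ to its fixed set. The main example is $K=(K_5,K_3)$. Restriction to $B\BT\times Y_3$, followed by evaluation, gives a pairing
$$
\langle\ ,\ \rangle\colon H^*_\BT(Y_5)\otimes H_*(Y_3)\longrightarrow\BQ[u].
$$
It is $\BQ[u]$-linear in the first variable and natural for maps of pairs. If $\xi$ has degree $N$ and $y$ has degree $j$, then $\langle\xi,y\rangle$ is a rational multiple of $u^{(N-j)/2}$, and is zero if this exponent is not a nonnegative integer.

\begin{definition}
For $y\in H_*(K_3)$, let $\nu(y)\in\{0,1,\dots,\infty\}$ be the supremum of the integers $k$ such that $u^k$ divides $\langle\xi,y\rangle$ for all $\xi\in H^*_\BT(K_5)$.
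\end{definition}

Clearly $\nu(y+y')\geq\min(\nu(y),\nu(y'))$. By Proposition~\ref{P:lift}(ii),
\begin{equation}\label{E:criterion}
\text{if $y\in H_j(K_3)$, $\nu(y)>k$, and $x\in\calH^j(3)$ has complexity $\leq k$, then $(\ev^*x)(y)=0$.}
\end{equation}

A map of pairs is an \emph{equivalence} if both of its components are weak homotopy equivalences. An \emph{operation} $\Phi\colon Q\times K^m\to K$ is a zigzag of maps of pairs in which the backward arrows are equivalences. Here $Q$ has the homotopy type of a finite complex and stands for the pair $(Q,Q)$ with trivial action. An operation induces maps on the homology of both components and on equivariant cohomology, and these are compatible with the pairing.

\begin{lemma}\label{L:operations}
\begin{itemize}
\item[(i)] For any operation $\Phi$ and any $q\in H_*(Q)$,
$$\nu\big(\Phi_*(q\times y_1\times\dots\times y_m)\big)\geq\nu(y_1)+\dots+\nu(y_m).$$
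\item[(ii)] Let $D$ be a rational linear combination of maps $\Phi_*([S^1]\times-)$ for operations $\Phi\colon S^1\times K\to K$. If $D$ is zero on $H_*(K_5)$, then $\nu(Dy)\geq\nu(y)+1$ for all $y\in H_*(K_3)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The cohomology of $K_5$ has finite type. By Proposition~\ref{P:lift}(i) and the Leray--Hirsch theorem, $H^*_\BT(Q\times K_5^m)$ is spanned over $\BQ[u]$ by products $\alpha\times\xi_1\times\dots\times\xi_m$ with $\alpha\in H^*(Q)$ and $\xi_i\in H^*_\BT(K_5)$. Such a product pairs with $q\times y_1\times\dots\times y_m$ to give $\pm\alpha(q)\prod_i\langle\xi_i,y_i\rangle$.

(ii) Pulling back and integrating over $S^1$ defines an operator $D^*$ on $H^*_\BT(K_5)$ with $\langle\xi,Dy\rangle=\pm\langle D^*\xi,y\rangle$. Modulo $u$, it is the transpose of the action of $D$ on $H_*(K_5)$, which is zero. So $D^*\xi$ is divisible by $u$.
\end{proof}

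Let $U\in H_0(K_3)$ be the class of the unknot, and let $\varepsilon\colon H_*(K_3)\to\BQ$ be the augmentation. We write $\bar y=y-\varepsilon(y)U$, so that $\bar y=y$ in positive degrees.

\begin{lemma}\label{L:low}
If $y\in H_*(K_3)$ has degree $0$, $1$ or $2$, then $\nu(\bar y)$ is at least $2$, $3$ or $5$ respectively.
\end{lemma}

\begin{proof}
By Theorem~\ref{T:known} and Proposition~\ref{P:lift}(i), the group $H^N_\BT(K_5)$ has a finite filtration whose quotients are the groups
\begin{equation}\label{E:pieces}
u^aE_2^{k,j}(5),\qquad 2a+2k+j=N,
\end{equation}
and these vanish unless $k=j=0$ or $0\leq j\leq k-2$. For $N\leq2$ only polynomials in $u$ occur, and they pair trivially with $\bar y$. For odd $N\leq5$ nothing occurs. This settles degrees $0$ and $1$.

Let $y$ have degree $2$. Multiplying by powers of $u$ if necessary, it is enough to show that $\langle\xi,y\rangle=0$ for $\xi$ of degree $10$. The reflection $\kappa$ in the last coordinate of $\BR^5$ normalizes $\BT$, so it acts on $H_\BT^*(K_5)$. It sends $u$ to $-u$ and each $g_{ab}$ to $-g_{ab}$, so it acts on \eqref{E:pieces} by $(-1)^{a+k}$.

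For $N=10$ the only possible values of $j$ are $0$ and $2$. If $j=2$ then $k=4$, and the group is zero by Theorem~\ref{T:known}(d). If $j=0$ then $a+k=5$. Thus the involution $\kappa$ acts by $-1$ on all the quotients, and so $\kappa\xi=-\xi$. On the other hand $\kappa$ fixes $K_3$ pointwise and $\langle\xi,y\rangle$ is a multiple of $u^4$, so $\langle\kappa\xi,y\rangle=\langle\xi,y\rangle$. Hence $\langle\xi,y\rangle=0$.
\end{proof}

\section{Connected sum, rotation, rolling and splicing}\label{S:operations}

In this section we recall the operations which generate $H_*(K_3)$, check that they extend to $K_5$, and find two relations which hold there. The equivalences between the various models for framed knots are standard \cite{B1,B4}.

\subsection{Framed knots}
We use three pairs, each defined for $d=3$ and $d=5$.

Let $K_d^\fr$ be the space of long knots with a continuous, positively oriented, orthonormal normal framing which is standard outside $I$. The group $SO(d-1)$ acts by conjugation, and $K_3^\fr\to K_5^\fr$ adds two constant vectors.

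Let $\calC_d$ be the space of framed closed knots $S^1\to S^d$, modulo $SO(d+1)$. The group $S^1\times SO(d-1)$ acts by rotating the parameter and changing the frame, and $\BT\subset SO(4)$ turns the last two frame vectors. Stereographic projection gives an equivalence of pairs $K^\fr\to\calC$.

Let $\calE_d$ be Budney's space of \emph{fat knots}, the self-embeddings of $\BR\times B$ which are the identity outside $I\times B$. Here $B=D^2$ for $d=3$ and $B=D^2\times D^2$ for $d=5$. The circle acts by conjugation on the last factor, and $\calE_3\to\calE_5$ is $F\mapsto F\times\id$. Taking the core, with the framing given by the derivative, is an equivalence of pairs $\calE\to K^\fr$. Frames are always made orthonormal by projection to the normal space and polar decomposition.

We identify the homology of these three pairs, and write $p$ for the map to $K$ which forgets the framing.

\begin{lemma}\label{L:section}
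The map $p\colon K^\fr\to K$ has a section $\sigma$ which is a map of pairs. For $d=3$ it is a weak equivalence onto the union of the components with self-linking number zero.
\end{lemma}

\begin{proof}
We use the contraction of the tangent loop from \cite{S2}. For a knot $f$, the direction of $f(t)-f(s)$ defines a map from the triangle $-1\leq s\leq t\leq1$ to $S^{d-1}$, which on the diagonal is the unit tangent vector. The other two sides land in the open hemisphere centred at $(1,0,\dots,0)$, which we contract along great circles. This gives a null-homotopy of the tangent loop of $f$. Parallel transport in $TS^{d-1}$ along it frames the knot. The construction commutes with $SO(d-1)$ and with the inclusion $\BR^3\subset\BR^5$.

For $d=3$, the Gauss--Bonnet formula shows that the total twist of this framing is minus the writhe of $f$. The self-linking number is the sum of the twist and the writhe, so it is zero. Since $\Omega SO(2)\simeq\BZ$, the last claim follows.
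\end{proof}

\subsection{The operations}
Budney's action of the little $2$-cubes operad \cite{B1} is defined by rescaling fat knots along $\BR$ and composing them. It therefore commutes with $\BT$ and with $\calE_3\to\calE_5$. Composing with $\sigma$ and $p$, we obtain operations in the sense of Section~\ref{S:valuation}. They induce on $H_*(K_3)$ a \emph{product} $y\cdot y'$ with unit $U$, and a \emph{bracket} $[y,y']$ of degree one with $[y,U]=0$.

Two commuting circles act on the pair $\calC$. \emph{Rolling} rotates the parameter of the knot, and \emph{rotation} turns the first two vectors of the frame. We denote by $\Delta$ and $\rho$ the operators of degree one which they induce on homology. Rotation also acts on $K$, compatibly with $p$.

A \emph{splicing diagram} $L$ \cite{B3} consists of a framed knot $L_0$ in $S^3$ and $m\geq0$ disjoint orientation preserving embeddings $L_i\colon I\times D^2\to S^3$, called \emph{pucks}, such that $L_0$ misses their sides $L_i(I\times\partial D^2)$. Using an invariant tubular neighbourhood $S^3\times D^2\subset S^5$, we thicken the pucks to embeddings $I\times B\to S^5$. Given fat knots $F_1,\dots,F_m$, apply $L_iF_iL_i^{-1}$ to the part of $L_0$ in the $i$th puck, for each $i$. This defines a map of pairs
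$$
L\colon\calE^m\longrightarrow\calC.
$$
Putting the identity in the $i$th place has the effect of deleting the $i$th puck.

\begin{lemma}\label{L:relations}
\begin{itemize}
\item[(i)] The operator $\rho$ is zero on $H_*(K_5)$ and on $H_*(\calC_5)$.
\item[(ii)] For a splicing diagram $L$ with one puck, there is an integer $w$ such that $\Delta L_*=wL_*\Delta$ on $H_*(\calC_5)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Rotation extends to an action of $SO(4)$, and $H_1(SO(4);\BQ)=0$.

(ii) The statement is not equivariant, so we are free to move $L_0$ and the puck by any isotopy of $S^5$. We may therefore take the puck to be a segment of a standard tubular neighbourhood $S^1\times B\subset S^5$ of a great circle.

The complement of the side of the puck has the homotopy type of this circle. By general position, a framed knot in this complement is determined up to isotopy by its winding number $w$ and by a choice between two framings. For $a\in\{0,1\}$, consider the circle action
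$$
R_\theta(s,z_1,z_2)=(s+w\theta,\ e^{i\theta}z_1,\ e^{ia\theta}z_2)
$$
on $S^1\times B$, and its orbit $P(\theta)=R_\theta(0,\tfrac12,0)$. This is an embedded circle of winding number $w$, also when $w=0$. Give it an $R$-invariant framing. The two values of $a$ produce framings which differ by one full twist, so for one of them we may assume that $L_0=P$.

Let $\widehat\calE$ be the space of orientation preserving embeddings $S^1\times B\to S^5$, modulo $SO(6)$. A fat knot $F$ gives an element $\widehat F\in\widehat\calE$, equal to $F$ on the puck and to the inclusion elsewhere, and $L(F)=\widehat F\circ P$. Taking the framed core is a weak equivalence $\widehat\calE\to\calC_5$ which sends $\widehat F$ to the image of $F$. So $L_*$ is induced by the map $\widehat\calE\to\calC_5$ given by composition with $P$.

For every $\phi\in\widehat\calE$ we have $(\phi\circ R_t)\circ P=(\phi\circ P)(\,\cdot+t)$ as framed knots. Thus composition with $P$ carries the circle action $\phi\mapsto\phi\circ R_t$ to rolling. On framed cores, this action rolls $w$ times and changes the frame by a loop in $SO(4)$. As in (i), the loop contributes nothing to rational homology, so the action induces $w\Delta$. Hence $\Delta L_*=L_*\circ w\Delta$.
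\end{proof}

\subsection{Generators for the homology}
For $f\in K_3$, let $K_f$ be its path component, and let $c(f)$ be the number of pieces in the JSJ decomposition of its exterior, with $c(f)=0$ for the unknot. We need the following form of the results of Hatcher and Budney \cite{H,B1,B2,B3}.

\begin{thm}[Hatcher, Budney]\label{T:HB}
\begin{itemize}
\item[(i)] If $f$ is the unknot, then $K_f$ is contractible.
\item[(ii)] If $f$ is composite, then $H_*(K_f)$ is spanned by products $y\cdot y'$ and brackets $[y,y']$, where $y\in H_*(K_{f'})$, $y'\in H_*(K_{f''})$ and $c(f'),c(f'')<c(f)$.
\item[(iii)] If $f$ is prime, there are a splicing diagram $L$ with $m\geq0$ pucks and knots $f_1,\dots,f_m$ with $c(f_i)<c(f)$, such that $H_*(K_f)$ is spanned by the classes
$$
pz,\quad p\Delta z,\quad p\rho z,\quad p\rho\Delta z,\qquad\text{where } z=L_*(\sigma y_1\times\dots\times\sigma y_m),\quad y_i\in H_*(K_{f_i}).
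$$
\end{itemize}
\end{thm}

Let us indicate how this is read off from those papers. If $f$ has prime summands $f_1,\dots,f_m$, the little cubes action presents $K_f$, up to homotopy, as a free quotient by a finite group of the product of $\prod_iK_{f_i}$ with the space of $m$ little $2$-cubes. The homology of the little $2$-cubes operad is generated by the product and the bracket, which gives (ii).

If $f$ is prime, the outermost JSJ piece is hyperbolic, a cable space or a torus knot exterior. It determines $L$ and the companions $f_i$. The space $K_f$ is aspherical, and its fundamental group is the mapping class group of the exterior relative to the boundary. Splicing induces the inclusion of $\prod_i\pi_1K_{f_i}$, while rolling and rotation give the central Dehn twists along the boundary torus. The direct product of $\prod_i\pi_1K_{f_i}$ with the group of these twists (in the hyperbolic case), or with the meridional twists (in the other cases), is a subgroup of finite index. A subgroup of finite index surjects on rational homology, which gives (iii).

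\section{Proof of the main theorem}\label{S:proof}

The main step is the following estimate.

\begin{prop}\label{P:estimate}
If $y\in H_j(K_3)$ and $j\geq2$, then $\nu(y)\geq j+3$.
\end{prop}

\begin{proof}
The case $j=2$ is part of Lemma~\ref{L:low}. Let $j\geq3$, and assume the statement in degrees $2,\dots,j-1$. We prove it for $H_j(K_f)$ by induction on $c(f)$. For the unknot this group is zero.

Call a homogeneous class $y$ \emph{earlier} if its degree $|y|$ is less than $j$, or if it lies in $H_j(K_{f'})$ with $c(f')<c(f)$. By Lemma~\ref{L:low} and the two induction hypotheses, every earlier class satisfies
\begin{equation}\label{E:earlier}
\nu(\bar y)\geq|y|+2,\qquad\text{and}\qquad\nu(y)\geq|y|+3\ \text{ if }|y|\geq2.
\end{equation}
We check the generators of degree $j$ listed in Theorem~\ref{T:HB}. All the classes $y$, $y'$ and $y_i$ which appear in them are earlier.

\smallskip\noindent\emph{Products.} If $|y|+|y'|=j$, then
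$$y\cdot y'=\bar y\cdot\bar y'+\varepsilon(y)y'+\varepsilon(y')y.$$
The first term has valuation at least $j+4$, by Lemma~\ref{L:operations}(i) and \eqref{E:earlier}. Each of the others is zero or an earlier class of degree $j$.

\smallskip\noindent\emph{Brackets.} If $|y|+|y'|=j-1$, then $[y,y']=[\bar y,\bar y']$ has valuation at least $(j-1)+4=j+3$.

\smallskip\noindent\emph{Rotations.} The generators $p\rho z$ and $p\rho\Delta z$ have the form $\rho y$ with $y\in H_{j-1}(K_3)$. By Lemmas~\ref{L:relations}(i) and~\ref{L:operations}(ii),
$$\nu(\rho y)\geq\nu(y)+1\geq j+3.$$
Here we used \eqref{E:earlier} and $j-1\geq2$.

\smallskip
There remain $pz$ and $p\Delta z$, where $z$ has degree $j$ and $j-1$ respectively. Substitute $y_i=\bar y_i+\varepsilon(y_i)U$ and expand. Then $z$ becomes a linear combination of classes
$$
z'=L'_*(\sigma\bar y_{i_1}\times\dots\times\sigma\bar y_{i_r})
$$
of the same degree, where $L'$ is obtained from $L$ by deleting pucks. We have $r\geq1$, because this degree is positive. If $r\geq2$, then Lemma~\ref{L:operations}(i) and \eqref{E:earlier} show that $pz'$ and $p\Delta z'$ have valuation at least $|z'|+4\geq j+3$. So suppose that $z'=L'_*\sigma y$, where $L'$ has one puck and $y\in H_*(K_{f_i})$.

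\smallskip\noindent\emph{Satellites.} If $|y|=j$, then $\nu(pz')\geq\nu(y)\geq j+3$.

\smallskip\noindent\emph{Rolled satellites.} Let $|y|=j-1$. Take $w$ as in Lemma~\ref{L:relations}(ii), and put
$$
D=p\,(\Delta L'_*-wL'_*\Delta)\,\sigma .
$$
This operator is zero on $H_*(K_5)$, so $\nu(Dy)\geq\nu(y)+1\geq j+3$ by Lemma~\ref{L:operations}(ii).

Rolling preserves each component of $\calC_3$, and $\sigma$ is a weak equivalence from $K_{f_i}$ onto one of these components. Therefore $\Delta\sigma y=\sigma y''$ for some $y''\in H_j(K_{f_i})$. The class $y''$ is earlier, so $\nu(pL'_*\sigma y'')\geq\nu(y'')\geq j+3$. Since
$$
p\Delta z'=Dy+w\,pL'_*\sigma y'',
$$
we conclude that $\nu(p\Delta z')\geq j+3$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $j\geq2$, and let $x\in\calH^j(3)$ have complexity at most $j+2$. By Proposition~\ref{P:estimate} and \eqref{E:criterion}, the class $\ev^*x$ vanishes on all of $H_j(K_3)$, so it is zero. By Lemma~\ref{L:classes} we have $E_2^{6,4}(3)\neq0$. This group survives by Theorem~\ref{T:known}(b), so $\calH^4(3)$ contains a nonzero class of complexity $6$.
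\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:kernel}]
Choose $x\in\calH^4(3)$ and $a_1,a_2,a_3\in\calH^1(3)$ whose leading terms are the indecomposables of Lemma~\ref{L:classes}. Choose $v\in\calH^0(3)$ whose leading term is the generator of complexity $2$. The algebra $E_\infty(3)=E_2(3)$ is free graded commutative, so the classes
$$
x^rv^sa_1\cdots a_t,\qquad r\geq1,\quad s\geq0,\quad 0\leq t\leq3,
$$
are linearly independent. They lie in the kernel of the ring homomorphism $\ev^*$, because $x$ does. Their degrees are $4r+t$, so infinitely many of them occur in each degree $j\geq4$. The last assertion of the corollary follows from this and Theorem~\ref{T:known}(a).
\end{proof}

\end{document}
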